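# SHORT PROOFS FOR NEST ALGEBRAS IN $c_1$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give short proofs of two theorems of Arias: every operator on the trace class is nearly scalar on some infinite submatrix, and the trace class nest algebras of order types $\omega$, $\omega+\omega$ and $\omega^2$ are pairwise non-isomorphic. The first needs one inductive choice of rows and columns. The second follows by computing one iterated limit. Apart from basic properties of the trace norm, both proofs use only Hilbert's inequality.

## 1. INTRODUCTION.

Arias [A] showed that the nest algebras in the trace class $c_1$ fall into several isomorphism classes. He separated the algebras of order types $\omega$, $\omega+\omega$ and $\omega^2$ ([A], Theorem 6). His method was to adapt the proof of his theorem that every operator on $c_1$ is nearly scalar on a submatrix ([A], Theorem 1). We reprove both theorems at full strength. The results of [A] on uncountable nests, bases and $B(H)$ are not treated here.

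The submatrix theorem implies that $c_1$ is primary, a result of Arazy [Ar1], [Ar2]. Its proof in [A] consists of five successive reductions. Arias and Farmer [AF] extended it to certain tensor products of $\ell_p$-spaces, again by a chain of reductions. To separate the nest algebras, [A] repeats four of the reductions under extra combinatorial constraints and adds a Ramsey argument. It also quotes two theorems about the space $\mathbf T^1$ of upper triangular trace class matrices: $c_1$ does not embed into $\mathbf T^1$ [KP], and $\mathbf T^1$ does not embed complementably into $c_1$ [Ar2]. Huang, Sukochev and Yu [HSY] have recently derived the latter from a general decomposition theorem for operators between ideals.

We use none of these results. For the submatrix theorem we take limits of the coefficients first and choose the rows and columns once. For the nest algebras we make no reduction to multipliers. We follow only the number
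$$\lambda(\Phi)=\lim_i\lim_j(\Phi e_{ij})_{ij}.$$
It vanishes for an operator on $c_1$ that factors through $\mathbf T^1$, and for an operator on $\mathbf T^1$ that factors through $c_1$. The three algebras are then separated in a few lines.

Several ideas come from earlier work. Lemma 2 is a form of the unboundedness of triangular truncation [KP], close to Bennett's theorem on iterated limits of Schur multipliers [Be]. The limit arrays in Section 3 also occur in [AF]. The triangular submatrix used to prove Theorem 4 is of the kind used in [A], and Proposition 5 follows the idea of [KP]. The first part of Lemma 7 is a familiar argument (see [AL], [Ar1]), and its second part was suggested by the stability of $c_1$ [Ar3]. Extending an operator from a subtriangle to a square is a theme of [HSY]. Here a finite extension, given by an explicit formula, is enough.

Section 2 sets up notation. Section 3 proves the submatrix theorem and Section 4 separates the nest algebras. Section 5 records two by-products.

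## 2. PRELIMINARIES.

Operators are bounded and linear, and scalars are complex. We regard $c_1$ as a space of matrices on $H=\ell_2$, with trace norm $\|\cdot\|_1$, entries $x_{ij}$ and matrix units $e_{ij}$. The projection of $H$ onto the first $m$ coordinates is $P_m$, and $Q_m=I-P_m$.

For a countable ordinal $\alpha\ge\omega$, let $\mathbf T^1(\alpha)$ be the space of trace class matrices indexed by the ordinals below $\alpha$, with $x_{\beta\gamma}=0$ for $\beta>\gamma$. We write $\mathbf T^1$ for $\mathbf T^1(\omega)$, indexed by $\mathbf N=\{1,2,\dots\}$. Admitting $\alpha$ itself as an index would add one column, a copy of $\ell_2$. This does not change the isomorphism type, since the first row is already a complemented copy of $\ell_2$. In [A] the ordinal $\omega+\omega$ is written $2\omega$.

We use the following standard facts about the trace norm:
$$\Big\|\sum s_it_je_{ij}\Big\|_1=\|s\|_2\|t\|_2,\qquad \|axb\|_1\le\|a\|\,\|x\|_1\|b\|,$$
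$$\Big|\sum h_{ij}x_{ij}\Big|\le\|h\|\,\|x\|_1,\qquad \sum_s\|D_sxD_s\|_1\le\|x\|_1 .$$
Here $h$ is a finite matrix and the $D_s$ are mutually orthogonal projections. The first identity shows that each row and each column of $c_1$ is isometric to $\ell_2$. In particular, $e_{ij}\to0$ weakly when one index tends to infinity and the other is fixed.

Hilbert's inequality says that the $n\times n$ matrix
$$h_{pq}=\frac1{q-p}\quad(p\ne q),\qquad h_{pp}=0,$$
has operator norm at most $\pi$. Indeed, it is a section of a Toeplitz matrix whose symbol has modulus $|\pi-t|$ on $(0,2\pi)$.

We write $\theta_p,\tau_q$ for independent uniform random signs and $\mathbf E$ for their average.

Fix a free ultrafilter $\mathcal U$ on $\mathbf N$. The symbols $\lim_i,\lim_j,\dots$ denote limits along $\mathcal U$, and "almost all" means all in some member of $\mathcal U$. Finitely many conditions, each true for almost all $i$, hold together for arbitrarily large $i$. For an operator $\Phi$ on $c_1$ or on $\mathbf T^1$, define $\lambda(\Phi)$ as in the introduction. Note that $\lambda(I)=1$.

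## 3. OPERATORS ON $c_1$.

Let $\sigma,\psi$ be infinite subsets of $\mathbf N$, enumerated increasingly. Define contractions on $c_1$ by
$$J_{\sigma,\psi}e_{pq}=e_{\sigma(p)\psi(q)},\qquad (K_{\sigma,\psi}x)_{pq}=x_{\sigma(p)\psi(q)}.$$
Then $J_{\sigma,\psi}$ is an isometry and $K_{\sigma,\psi}J_{\sigma,\psi}=I$.

**THEOREM 1.** *For every operator $\Phi$ on $c_1$ and every $\epsilon>0$ there are infinite sets $\sigma,\psi\subset\mathbf N$ with*
$$\|K_{\sigma,\psi}\Phi J_{\sigma,\psi}-\lambda(\Phi)I\|<\epsilon .$$
*If $\epsilon\le1/2$, it follows that $K_{\sigma,\psi}\Phi J_{\sigma,\psi}$ or $I-K_{\sigma,\psi}\Phi J_{\sigma,\psi}$ is invertible.*

The next lemma serves both this section and the following one.

**LEMMA 2.** *Let $Y$ be a subspace of $c_1$, let $V:Y\to c_1$ be an operator, let $\lambda,\mu$ be scalars, and let $C<\infty$. Suppose that for all $n$ and $\eta>0$ there are $z_{pq}\in Y$ $(p,q\le n)$ and indices $i_1<\dots<i_n$, $j_1<\dots<j_n$ such that*

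(i) $\mathbf E\|\sum_{p,q}\theta_p\tau_qz_{pq}\|_1\le Cn$;

(ii) *$(Vz_{pq})_{i_pj_q}$ is within $\eta$ of $\lambda$ for $p<q$, and within $\eta$ of $\mu$ for $p>q$.*

*Then $\lambda=\mu$.*

PROOF. Put $Z=\sum\theta_p\tau_qz_{pq}$. The matrix $(\theta_p\tau_qh_{pq})$ has norm at most $\pi$, so
$$\Big|\sum_{p,q}h_{pq}(Vz_{pq})_{i_pj_q}\Big|=\Big|\mathbf E\sum_{p,q}\theta_p\tau_qh_{pq}(VZ)_{i_pj_q}\Big|\le\pi\|V\|Cn .$$
Since $h$ is antisymmetric, the left side is at least $(|\lambda-\mu|-2\eta)s_n$, where
$$s_n=\sum_{p<q}\frac1{q-p}=\sum_{k<n}\frac{n-k}k\ge n(\log n-1).$$
Let $\eta\to0$ and then $n\to\infty$. ∎

PROOF OF THEOREM 1. Put $a(i,j;k,l)=(\Phi e_{ij})_{kl}$ and
$$b(j,l)=\lim_ia(i,j;i,l),\qquad d(i,k)=\lim_ja(i,j;k,j),$$
$$\mu=\lim_jb(j,j),\qquad \lambda=\lim_id(i,i)=\lambda(\Phi).$$
Rows and columns are isometric to $\ell_2$, so the sum of $|a|^2$ over any one variable is at most $\|\Phi\|^2$. Passing to the limit in finite sums gives the same bound for $b$ and $d$. Hence each of $a,b,d$ tends to $0$ when one variable tends to infinity and the others are fixed.

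Take $\epsilon_n>0$ with $\sum n^4\epsilon_n<\epsilon/2$. We choose $t_1<t_2<\cdots$, putting $t_n$ in $\sigma$ for odd $n$ and in $\psi$ for even $n$. From now on $i,k$ denote elements of $\sigma$, and $j,l$ denote elements of $\psi$.

For odd $n$, choose $i=t_n$ so that the numbers
$$a(i,j;k,l),\quad a(k,l;i,j),\quad a(i,j;i,l)-b(j,l),\quad d(i,k),\quad d(k,i),\quad d(i,i)-\lambda$$
have modulus less than $\epsilon_n$, with $j,k,l$ ranging over the indices already chosen. For even $n$, choose $j=t_n$ so that the same holds for
$$a(i,j;k,l),\quad a(k,l;i,j),\quad a(i,j;k,j)-d(i,k),\quad b(j,l),\quad b(l,j),\quad b(j,j)-\mu,$$
with $i,k,l$ ranging over the indices already chosen. Each step imposes finitely many conditions, and almost all integers satisfy each of them.

By construction, $a(i,j;i,j)$ is within $\epsilon$ of $\lambda$ if $i<j$, and within $\epsilon$ of $\mu$ if $i>j$. The numbers $\lambda,\mu$ do not depend on $\epsilon$. So Lemma 2, with $V=\Phi$, $z_{pq}=e_{\sigma(p)\psi(q)}$ and $C=1$, gives $\lambda=\mu$.

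Let $x$ be a finitely supported matrix on $\sigma\times\psi$ with $\|x\|_1=1$, and let $y$ be the part of $\Phi x$ on $\sigma\times\psi$. It suffices to prove $\|y-\lambda x\|_1\le2\sum n^4\epsilon_n$. We compare both $y$ and $\lambda x$ with the finite sum
$$Mx=\sum_{j,l}b(j,l)\,Q_{\max(j,l)}\,x\,e_{jl}+\sum_{i,k}d(i,k)\,e_{ki}\,x\,Q_{\max(i,k)}.\tag{1}$$

The entry $(Me_{ij})_{kl}$ is $b(j,l)$ if $i=k$ is the largest of the four indices. It is $d(i,k)$ if $j=l$ is the largest, and it is $0$ if the largest index occurs only once. In every case it is within $\epsilon_n$ of $a(i,j;k,l)$, where $t_n$ is the largest index. At most $n^4$ quadruples have largest index $t_n$, and $|x_{ij}|\le1$. Summing absolute values of entries gives
$$\|y-Mx\|_1\le\sum n^4\epsilon_n .$$

Now replace $b(j,l)$ by $\lambda\delta_{jl}$ and $d(i,k)$ by $\lambda\delta_{ik}$ in (1). The two sums become the lower and upper triangular parts of $\lambda x$, so their total is $\lambda x$. Each matrix multiplying a coefficient in (1) has trace norm at most $1$. Since $\lambda=\mu$, we obtain
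$$\|Mx-\lambda x\|_1\le\sum_{j,l}|b(j,l)-\lambda\delta_{jl}|+\sum_{i,k}|d(i,k)-\lambda\delta_{ik}|\le\sum n^2\epsilon_n .$$
This proves the estimate. The last assertion holds because $|\lambda|\ge1/2$ or $|1-\lambda|\ge1/2$. ∎

The deduction of primarity is the one in [A].

**COROLLARY 3.** *The spaces $c_1$ and $K(H)$ are primary.*

PROOF. Under the pairing $\sum x_{ij}y_{ij}$, the maps $J_{\sigma,\psi}$ and $K_{\sigma,\psi}$ are adjoint to each other. Applying Theorem 1 to adjoints therefore gives the submatrix theorem for $K(H)$. So if $X$ is either space and $\Phi$ is a projection on $X$, the identity factors through $\Phi$ or $I-\Phi$. One of the two ranges thus contains a complemented copy of $X$.

Pełczyński's method [Pe] says that two spaces which embed complementably into each other are isomorphic, provided one is isomorphic to its own $\ell_1$-sum or $c_0$-sum. Block diagonal projections and this method give $c_1\approx(\sum\oplus c_1)_1$ and $K(H)\approx(\sum\oplus K(H))_{c_0}$. A second application finishes the proof. ∎

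## 4. THREE NEST ALGEBRAS IN $c_1$.

This section uses Lemma 2 but not Theorem 1.

**THEOREM 4.** *In the list $\mathbf T^1(\omega)$, $\mathbf T^1(\omega+\omega)$, $\mathbf T^1(\omega^2)$, no space is isomorphic to a complemented subspace of an earlier one. In particular, the three spaces are pairwise non-isomorphic.*

We deduce it from two propositions, which are proved afterwards.

**PROPOSITION 5.** *If an operator $\Phi$ on $c_1$ factors through $\mathbf T^1$, then $\lambda(\Phi)=0$.*

**PROPOSITION 6.** *If an operator $\Phi$ on $\mathbf T^1$ factors through $c_1$, then $\lambda(\Phi)=0$.*

PROOF OF THEOREM 4. In $\mathbf T^1(\omega+\omega)$ and $\mathbf T^1(\omega^2)$, the rows below $\omega$ and the columns in $[\omega,\omega+\omega)$ carry a complemented copy of $c_1$. Since $\lambda(I)=1$, Proposition 5 shows that neither space embeds complementably into $\mathbf T^1$.

Suppose that $X=\mathbf T^1(\omega^2)$ embeds complementably into $\mathbf T^1(\omega+\omega)\approx\mathbf T^1\oplus\mathbf T^1\oplus c_1$. Then $I_X=A_1+A_2+B$, where $A_1,A_2$ factor through $\mathbf T^1$ and $B$ factors through $c_1$. For an operator $\Theta$ on $X$ and an ordinal $\rho<\omega^2$, put
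$$f_\Theta(\rho)=\lim_j(\Theta e_{\rho,\omega j})_{\rho,\omega j}.$$
Thus $f_{A_1}+f_{A_2}+f_B=1$.

Fix $i\ge1$. The rows $\omega(i-1)+k$, $k\ge1$, and the columns $\omega j$, $j\ge i$, form a full rectangle in $X$. Define contractions $J:c_1\to X$ and $K:X\to c_1$ by
$$Je_{kj}=e_{\omega(i-1)+k,\,\omega j}\ \ (j\ge i),\qquad Je_{kj}=0\ \ (j<i),\qquad (Kx)_{kj}=x_{\omega(i-1)+k,\,\omega j}.$$
Proposition 5 gives $\lim_kf_{A_s}(\omega(i-1)+k)=\lambda(KA_sJ)=0$ for $s=1,2$. Hence there is a row $\rho_i$ with
$$\omega(i-1)<\rho_i<\omega i,\qquad |f_B(\rho_i)-1|<1/i .$$

Now $\rho_i\le\omega j$ exactly when $i\le j$. So $J'e_{ij}=e_{\rho_i,\omega j}$ and $(K'x)_{ij}=x_{\rho_i,\omega j}$ define contractions $J':\mathbf T^1\to X$ and $K':X\to\mathbf T^1$. The operator $K'BJ'$ factors through $c_1$, yet
$$\lambda(K'BJ')=\lim_if_B(\rho_i)=1 .$$
This contradicts Proposition 6. ∎

The proofs of the propositions share their notation. After scaling, write $\Phi=VU$, where $U$ is a contraction into the intermediate space and $V$ is a contraction out of it. Put $u_{ij}=Ue_{ij}$ and $\lambda=\lambda(\Phi)$. Given $n$ and $\eta>0$, we shall choose $i_1<j_1<\dots<i_n<j_n$ in this order, so that
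$$|(Vu_{i_pj_q})_{i_pj_q}-\lambda|<\eta\qquad(p\le q).\tag{2}$$
For this, take each $i_q$ with $|\lim_j(\Phi e_{i_qj})_{i_qj}-\lambda|<\eta$, as almost all integers allow. Almost all $j_q$ then satisfy (2). We are therefore free to impose, at each step, further conditions that hold almost always.

PROOF OF PROPOSITION 5. On $\mathbf T^1$ the map $x\mapsto xP_m$ has finite rank. Hence $\|u_{ij}P_m\|_1\to0$ when one of $i,j$ tends to infinity and the other is fixed.

Write $t_1,t_2,\dots,t_{2n}$ for $i_1,j_1,\dots,i_n,j_n$, and put $m_0=0$. At step $\nu$, choose $t_\nu$ so that all $u=u_{i_pj_q}$ whose larger index is $t_\nu$ satisfy $\|uP_{m_{\nu-1}}\|_1<\eta$. Then choose $m_\nu>m_{\nu-1}$ so that they also satisfy $\|uQ_{m_\nu}\|_1<\eta$.

Let $D$ be the coordinate projection onto the union of the intervals $(m_{\nu-1},m_\nu]$ with $\nu$ even. Put $z_{pq}=u_{i_pj_q}D\in\mathbf T^1$. The larger index is $t_{2q}$ if $p\le q$, and $t_{2p-1}$ if $p>q$. Thus
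$$\|z_{pq}-u_{i_pj_q}\|_1<2\eta\quad(p\le q),\qquad\|z_{pq}\|_1<2\eta\quad(p>q).\tag{3}$$
Also
$$\Big\|\sum\theta_p\tau_qz_{pq}\Big\|_1\le\Big\|U\Big(\sum\theta_p\tau_qe_{i_pj_q}\Big)\Big\|_1\le n .$$
By (2) and (3), Lemma 2 applies with $Y=\mathbf T^1$ and $\mu=0$. Hence $\lambda=0$. ∎

In Proposition 6 the matrices $u_{ij}$ exist only for $i\le j$. The next lemma lets us rebuild the triangle from one distant column, by a formula that also makes sense below the diagonal.

**LEMMA 7.** *Let $S_1,\dots,S_q:\ell_2\to c_1$ be operators, put $x_p(j)=S_pe_j$, and let $\eta>0$. There is $G\in\mathcal U$ such that for any $j,k\in G$ there are contractions $W,W'$ on $H$ with*
$$\|x_p(j)-Wx_p(k)-x_p(k)W'\|_1<6\eta\qquad(p\le q).$$

PROOF. We first claim that $\lim_j\|Q_mx_p(j)Q_m\|_1<\eta$ for all large $m$. This limit decreases with $m$. If the claim fails for some $p$, we can choose successively indices $j_1<j_2<\cdots$ and disjoint finite coordinate projections $D_s$ with $\|D_sx_p(j_s)D_s\|_1>\eta/2$. Put $y=\sum_{s\le N}\theta_sx_p(j_s)$. Since $D_sx_p(j_s)D_s=\mathbf E\,\theta_sD_syD_s$, we get
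$$N\eta/2\le\mathbf E\sum_{s\le N}\|D_syD_s\|_1\le\mathbf E\|y\|_1\le\|S_p\|\sqrt N ,$$
which is false for large $N$.

Fix an $m$ that works for every $p$, and write $P=P_m$, $Q=Q_m$. The sequences $(x_p(j))_j$ are weakly null. So for almost all $j$,
$$\|Qx_p(j)Q\|_1<\eta,\qquad\|Px_p(j)P\|_1<\eta\qquad(p\le q).\tag{4}$$
Define
$$R_j:(PH)^q\to H,\qquad R_j(v_1,\dots,v_q)=\sum_pQx_p(j)v_p,$$
with polar decomposition $R_j=w_j|R_j|$. The operators $|R_j|$ form a bounded sequence in a finite-dimensional space, so they converge along $\mathcal U$. Choose $G\in\mathcal U$ on which (4) holds and $\big\|\,|R_j|-|R_k|\,\big\|_1<\eta$ for all $j,k\in G$. Require the same of the operators built in this way from the adjoints $x_p(j)^*$.

For $j,k\in G$, put $W=w_jw_k^*$. The range of $w_k$ lies in $QH$, so $W=WQ$. Moreover,
$$WR_k-R_j=w_j(|R_k|-|R_j|).$$
Restricting to the $p$th summand gives $\|WQx_p(k)P-Qx_p(j)P\|_1<\eta$. By (4),
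$$\|Wx_p(k)-Qx_p(j)P\|_1<2\eta .$$
The same argument for the adjoints gives a contraction $W'$ with
$$\|x_p(k)W'-Px_p(j)Q\|_1<2\eta .$$
The other two corners of $x_p(j)$ are bounded by (4). ∎

PROOF OF PROPOSITION 6. Set $u_{ij}=0$ for $j<i$. Then each sequence $(u_{ij})_j$ is the image of the basis of $\ell_2$ under an operator. Once $i_q$ is chosen, apply Lemma 7 to the sequences $(u_{i_pj})_j$, $p\le q$. Call the resulting set $G_q$, and choose $j_q\in G_q$.

After $n$ rounds, pick $k>j_n$ in $G_1\cap\dots\cap G_n$. Let $W_q,W_q'$ be the contractions that Lemma 7 gives for the pair $j_q,k$. Define
$$z_{pq}=W_qu_{i_pk}+u_{i_pk}W_q'\qquad\text{for all }p,q\le n .$$
For $p\le q$ we have $\|z_{pq}-u_{i_pj_q}\|_1<6\eta$. By (2), the entry $(Vz_{pq})_{i_pj_q}$ is then within $7\eta$ of $\lambda$. For $p>q$ this entry is $0$, because $i_p>j_q$ and $V$ takes values in $\mathbf T^1$.

It remains to check condition (i) of Lemma 2. We have
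$$\sum_{p,q}\theta_p\tau_qz_{pq}=\Big(\sum_q\tau_qW_q\Big)\xi+\xi\Big(\sum_q\tau_qW_q'\Big),\qquad\xi=U\Big(\sum_p\theta_pe_{i_pk}\Big),$$
and $\|\xi\|_1\le\sqrt n$. For every $v\in H$,
$$\mathbf E\Big\|\sum_q\tau_qW_qv\Big\|\le\Big(\sum_q\|W_qv\|^2\Big)^{1/2}\le\sqrt n\,\|v\| .$$
Fix the signs $\theta_p$ and apply this to each rank-one term in the singular value expansion of $\xi$. Averaging over the $\tau_q$ gives
$$\mathbf E\Big\|\Big(\sum_q\tau_qW_q\Big)\xi\Big\|_1\le\sqrt n\,\|\xi\|_1\le n .$$
Taking adjoints bounds the second term in the same way. Lemma 2, with $Y=c_1$, $C=2$ and $\mu=0$, gives $\lambda=0$. ∎

## 5. APPLICATIONS.

The two theorems on $\mathbf T^1$ that [A] quotes follow from the arguments above.

**COROLLARY 8.** *The space $\mathbf T^1$ does not embed complementably into $c_1$, and $c_1$ does not embed into $\mathbf T^1$. Consequently $\mathbf T^1(\omega+\omega)$ does not embed into $\mathbf T^1$.*

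PROOF. The first assertion is Proposition 6 applied to the identity.

For the second, suppose that $U:c_1\to\mathbf T^1$ satisfies $\kappa\|x\|_1\le\|Ux\|_1\le\|x\|_1$ with $\kappa>0$. The construction leading to (3) uses only $U$. For any $n\times n$ matrix $x$ it gives
$$\kappa\Big\|\sum_{p\le q}x_{pq}e_{pq}\Big\|_1\le\Big\|U\Big(\sum_{p,q}x_{pq}e_{i_pj_q}\Big)D\Big\|_1+2n^2\eta\|x\|_1\le(1+2n^2\eta)\|x\|_1 .$$
Letting $\eta\to0$ bounds triangular truncation by $1/\kappa$ for every $n$. Now apply Lemma 2 with $V=I$, taking $z_{pq}=e_{pq}$ for $p\le q$ and $z_{pq}=0$ otherwise. It yields $1=0$, a contradiction.

The last assertion follows because $\mathbf T^1(\omega+\omega)$ contains $c_1$. ∎

## REFERENCES

[A] A. Arias, *Nest algebras in $c_1$*, arXiv:math/9402209.

[AF] A. Arias and J. D. Farmer, *On the structure of tensor products of $\ell_p$-spaces*, Pacific J. Math. **175** (1996), 13–37; arXiv:math/9402205.

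[AL] J. Arazy and J. Lindenstrauss, *Some linear topological properties of the spaces $C_p$ of operators on Hilbert space*, Compositio Math. **30** (1975), 81–111.

[Ar1] J. Arazy, *On large subspaces of the Schatten $p$-classes*, Compositio Math. **41** (1980), 297–336.

[Ar2] J. Arazy, *Basic sequences, embeddings, and the uniqueness of the symmetric structure in unitary matrix spaces*, J. Funct. Anal. **40** (1981), 302–340.

[Ar3] J. Arazy, *On stability of unitary matrix spaces*, Proc. Amer. Math. Soc. **87** (1983), 317–321.

[Be] G. Bennett, *Schur multipliers*, Duke Math. J. **44** (1977), 603–639.

[HSY] J. Huang, F. Sukochev and Z. Yu, *Arazy-type decomposition theorem for bounded linear operators and commutators on the trace class*, arXiv:2602.09579.

[KP] S. Kwapień and A. Pełczyński, *The main triangle projection in matrix spaces and its applications*, Studia Math. **34** (1970), 43–68.

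[Pe] A. Pełczyński, *Projections in certain Banach spaces*, Studia Math. **19** (1960), 209–228.
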